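\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RS}{\mathcal{R}}
\begin{document}

\title{Lineshapes of overlapping resonances in multi-subband
quasi-one-dimensional scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All transmission lineshapes that $K$ resonances on a constant background
can produce in a two-probe structure with $N$ subbands are determined.
The resonances may overlap or coincide. The transmission eigenvalues are
encoded in one polynomial in two variables, for which necessary and
sufficient conditions are found with and without time-reversal and mirror
symmetry. For equal leads, time reversal requires only that one
coefficient be a perfect square. It imposes no further restriction if the
leads are unequal or the structure is mirror symmetric. A generic
time-reversal invariant lineshape for equal leads is shared by exactly
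$2^{K+(2K-1)(N-1)}$ inequivalent S matrices.
\end{abstract}
\maketitle

A single quasi-bound level that interferes with direct scattering gives
rise to the Fano profile \cite{fano},
\begin{equation}\label{fano}
f_q(\epsilon)=\frac{(\epsilon+q)^2}{(1+q^2)(\epsilon^2+1)},
\qquad \epsilon=\frac{E-E_0}{\Gamma/2},
\end{equation}
normalized here to unit height. N\"ockel and Stone \cite{ns} derived this
profile for quasi-one-dimensional (Q1D) structures from the pole structure
of the S matrix. For two single-subband leads they found a transmission
$T=f_q$ if a spatial symmetry exchanges the leads, and $f_q$ times a
constant smaller than one otherwise. Symmetry thus decides which
lineshapes can occur. Their analysis requires a simple, isolated pole, and
these two formulas require one subband per lead. When several levels
overlap and several subbands propagate, the transmission eigenvalues are
no longer rational functions of the energy, and Eq.~(\ref{fano}) does not
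describe them.

Later work established that the transmission zero of Eq.~(\ref{fano})
depends on time-reversal symmetry \cite{lee}, without which $q$ becomes
complex \cite{clerk}. Exact zeros and unit peaks have been proved for
symmetric waveguides \cite{shipman}. For one channel per lead, any number
of poles can be treated by the polynomial form of a lossless two-port
\cite{belevitch,benzaouia}. For many channels the allowed resonant
couplings have been parameterized \cite{beutel}, and Baratchart
{\it et al.}\ \cite{baratchart} found the least number of poles needed to
complete a given symmetric reflection {\em matrix} to a symmetric S matrix
of twice its size. These multichannel results take the amplitudes as
input. To our knowledge it has remained open which energy-dependent
transmission {\em eigenvalues} are compatible with a given set of poles
and a given symmetry.

Mathematically this asks for a determinantal representation of a
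real-rooted polynomial. The closest results are the unitary and Hermitian
representations of Geronimo, Iliev and Knese \cite{gik,knese}, which are
near to our cases without time reversal, and the real symmetric ones of
Helton and Vinnikov \cite{hv} and Hanselka \cite{hanselka}. The former do
not give symmetric matrices. The latter prescribe the eigenvalues of a
matrix polynomial, whereas we must prescribe the singular values of a
block of a unitary matrix with fixed poles.

Our results hold for any number $K$ of poles and $N$ of subbands.
1) We give necessary and sufficient conditions on the transmission
eigenvalues for every combination of time reversal and exchange of the
leads. 2) We count the time-reversal invariant S matrices that have the
same generic lineshape. 3) As consequences we obtain the least number of
levels behind a given lineshape, a sharp bound on the variation of the
conductance, and all single-resonance conductance curves.

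We keep finitely many poles and treat the background as constant. To make
this precise, let $\HH$ be the closed upper half of the energy plane with
the point $\infty$ included, so that $\HH$ is a closed disc and the real
axis is its boundary circle. ``Analytic'' will mean analytic in a
neighborhood of $\HH$, and a {\em unit} is an analytic function without
zeros there. We write $\bar f(E)=f(E^*)^*$. An S matrix is an analytic
matrix function that is unitary on the real axis. It is automatically
rational, since $S^{-1}=\bar S^{T}$ continues it meromorphically to the
whole sphere. Consequently
\begin{equation}\label{detS}
\det S=c\,\frac{\bar D}{D},\qquad
D(E)=\prod_{n=1}^{K}(E-E_n+i\Gamma_n/2),
\end{equation}
with $|c|=1$ and $\Gamma_n>0$. We call $D$ the pole polynomial. Its zeros
need not be distinct, and its degree is the number of quasi-bound levels.

Let the left lead carry $N$ subbands and the right lead $N'\ge N$. For a
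matrix divided into blocks accordingly we use the notation
\begin{equation}\label{blocks}
S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix},\qquad
S_z=\begin{pmatrix} r&t'\\ z\,t&r'\end{pmatrix}.
\end{equation}
By the lineshape we mean the eigenvalues $T_1,\dots,T_N$ of $t^\dagger t$
as functions of real $E$. We collect them in
\begin{equation}\label{F}
F(E,z)=|D|^2\prod_{j=1}^N(1-T_j+zT_j)=\sum_{k=0}^N f_k(E)\,z^k .
\end{equation}
Here $f_k/|D|^2$ is the probability that $k$ out of $N$ incident electrons
are transmitted \cite{levitov}. Call $F$ {\em admissible} if it is a
polynomial in $E$ and $z$ which, for each real $E$, has the form
(\ref{F}) with some numbers $T_j\in[0,1]$. Equivalently, the $f_k$ are
nonnegative polynomials with sum $|D|^2$, and $F$ has only real zeros in
$z$ when $E$ is real. In particular $\deg f_k\le 2K$.

Time-reversal symmetry means $S=S^T$. For $N'=N$ let $J$ be the matrix
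that exchanges the leads. Mirror symmetry (or a twofold rotation) means
$S=JSJ$. Invariance under the product of the two operations, which can
survive in a magnetic field, means $S=JS^TJ$. Our main result is the
following.

{\em For any $D$, an S matrix with pole polynomial $D$, lineshape $F$ and
a prescribed symmetry exists if and only if $F$ is admissible and obeys
the condition listed here:}
\begin{center}
\begin{tabular}{lll}
\hline
 & symmetry & condition\\
\hline
(a) & none & none\\
(b) & $S=S^T$, $N'>N$ & none\\
(c) & $S=S^T$, $N'=N$ & $f_N=P^2$\\
(d) & $S=JS^TJ$ & $f_0=P^2$\\
(e) & $S=JSJ$ & $F=a^2+zb^2$\\
(f) & $S=JSJ=S^T$\qquad\mbox{} & $F=a^2+zb^2$\\
\hline
\end{tabular}
\end{center}
{\em where $P(E)$, $a(E,z)$ and $b(E,z)$ stand for real polynomials.}

For $N=K=1$, cases (f) and (c) are the two formulas of Ref.~\cite{ns},
and case (a) is the profile with complex $q$. Putting
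$g(E,y)=a(E,-y^2)+y\,b(E,-y^2)$, we can restate the condition in (e) and
(f) as
\begin{equation}\label{gg}
F(E,-y^2)=g(E,y)\,g(E,-y)
\end{equation}
for some real polynomial $g$.

We first show that the conditions are necessary. Let $m$ be a minor of $S$
and $m'$ the complementary minor. Jacobi's formula for the minors of
$S^{-1}=\bar S^T$ gives
\begin{equation}\label{jacobi}
Dm=\pm c\,\overline{Dm'} .
\end{equation}
The left side has no finite pole on or above the real axis, and the right
side has none below it. Hence $Dm$ is a polynomial, of degree at most $K$
because $m$ is bounded. By the Cauchy--Binet formula each coefficient of
$F=|D|^2\det(r^\dagger r+zt^\dagger t)$ is a sum of terms $|Dm|^2$, so $F$
is admissible. In case (c), $\det t$ equals its complementary minor
$\det t'$. Equation (\ref{jacobi}) then makes $D\det t$ a real polynomial
$P$ times a constant phase, and $f_N=P^2$. The substitution $S\to JS$
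exchanges classes (c) and (d) and sends $f_k$ to $f_{N-k}$, so (d) needs
no separate treatment in either direction.

With mirror symmetry $r'=r$ and $t'=t$. The matrices $S_\pm=r\pm t$ are
unitary, and $\det S=\det S_+\det S_-$. On the real axis
\begin{align}
r+iyt&=S_+(r^\dagger-iyt^\dagger)S_-,\label{m1}\\
(r^\dagger+iyt^\dagger)(r+iyt)&=r^\dagger r-y^2t^\dagger t.\label{m2}
\end{align}
The function $g=c^{-1/2}D\det(r+iyt)$ is a combination of terms $Dm$ and
is therefore a polynomial. It is real by Eq.~(\ref{m1}), and it satisfies
Eq.~(\ref{gg}) by Eq.~(\ref{m2}).

The converse is the substantial part. Our method is to ignore unitarity at
first, build an analytic matrix with the right symmetry and determinant,
and then restore unitarity by an energy-dependent change of basis. Two
general facts are needed.

The first is that {\em for fixed $D$ and symmetry, the realizable $F$ form
a closed set}. The entries of $DS$ are polynomials of degree at most $K$,
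bounded by $|D|$ on the real axis. Any sequence of such S matrices thus
has a convergent subsequence. The limit retains unitarity, the symmetry
and Eq.~(\ref{detS}).

The second is matrix spectral factorization \cite{wm}: {\em if $Q(E)$ is
positive definite and real-analytic on the real axis, including $\infty$,
then $Q=YY^\dagger$ there, with $Y$ and $Y^{-1}$ analytic}. (The theorem
gives factors continuous on $\HH$, and $Y=Q(Y^\dagger)^{-1}$ continues
them across the axis.) This tool has been used before to construct
Hermitian determinantal representations \cite{gkvw}. We apply it as
follows. Suppose an invertible matrix $Z(E)$ is defined on the real axis
only up to the order and phases of its columns, and can locally be chosen
real-analytic. Then $ZZ^\dagger$ is single valued. Factoring it gives
\begin{equation}\label{ZY}
Y=ZU,\qquad U\ \text{unitary on the real axis},
\end{equation}
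with $Y^{\pm1}$ analytic. If $Z$ is block diagonal, we factor each block
separately, so that $Y$ is block diagonal too.

We begin with mirror-symmetric structures, for which it suffices to
realize case (f). Let $F$ be admissible and satisfy Eq.~(\ref{gg}). Then
$g$ has degree at most $K$ in $E$ and $N$ in $y$. For real $E$ its zeros
in $y$ are real, and $|g(E,i)|^2=|D|^2$. Hence
\begin{equation}\label{h}
h(\varphi)\equiv\cos^N\!\varphi\;g(E,\tan\varphi)
=\pm|D|\prod_{j=1}^N\cos(\varphi-\theta_j),
\end{equation}
with real $\theta_j$ and $T_j=\sin^2\theta_j$.

We may assume that the $\theta_j$ are distinct modulo $\pi$ at every real
energy, including $\infty$. To see this we use a periodic form of Nuij's
smoothing \cite{nuij},
$h\to(h+\delta\,\partial_\varphi h)/\sqrt{1+N^2\delta^2}$. This is a
constant linear map on the coefficients of $g$, and it preserves the
modulus of the highest Fourier coefficient of $h$. It lowers the
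multiplicity of each zero by one. By Rolle's theorem for
$e^{\varphi/\delta}h$, it also creates a zero in each gap between distinct
zeros. This accounts for all $N$ zeros modulo $\pi$, so the new ones are
simple. After $N-1$ steps $h$ has the form (\ref{h}) with the same $D$ and
with simple zeros. Closedness allows us to let $\delta\to0$ at the end.

Now consider the polynomial in $\zeta$
\begin{equation}\label{Phi}
\Phi(E,\zeta)=\frac{(1-\zeta)^N}{D(E)}\;
g\!\left(E,\,i\,\frac{1+\zeta}{1-\zeta}\right).
\end{equation}
Its coefficients are analytic, and the product of the first and last is
$\pm\bar D/D$. On the real axis its zeros are the distinct numbers
$e^{2i\theta_j}$. We seek symmetric analytic $N\times N$ matrices $B_\pm$
with
\begin{equation}\label{pencil}
\det(B_+-\zeta B_-)=\text{unit}\times\Phi .
\end{equation}

They can be written as trace forms, a classical device also used in
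Ref.~\cite{hanselka}. Let $\Omega$ be an open disc slightly larger than
$\HH$, with coordinate $w$, and let $\RS$ be an $N$-sheeted branched
covering of $\Omega$, not necessarily connected. On a noncompact Riemann
surface every divisor belongs to a meromorphic function, and every
holomorphic vector bundle is trivial \cite{forster}. Hence $\RS$ carries a
holomorphic differential $\omega$ without zeros, and the holomorphic
functions on $\RS$ have a basis $e_1,\dots,e_N$ over those on $\Omega$.
For $\alpha$ holomorphic on $\RS$ define the symmetric matrix
\begin{equation}\label{bracket}
[\alpha]_{mn}(w)=\sum_{x\ \text{over}\ w}
\alpha(x)\,e_m(x)\,e_n(x)\,\frac{\omega}{dw}(x).
\end{equation}
Where $k$ sheets meet there is a local coordinate $\xi$ with
$\xi^k=w-w_0$, and $\omega/dw$ has order $1-k$ in $\xi$. The sum over
these sheets retains only powers of $\xi$ divisible by $k$, so $[\alpha]$
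has no pole. Its determinant is
$\det[e_m(x)]^2\prod_x\alpha(x)\,(\omega/dw)(x)$. In the local basis
$1,\xi,\dots,\xi^{k-1}$ the squared Vandermonde determinant has order
$k-1$ in $w-w_0$, which cancels the pole of $\prod_x\omega/dw$. Therefore
\begin{equation}\label{norm}
\det[\alpha]=\text{unit}\times\prod_{x\ \text{over}\ w}\alpha(x),
\end{equation}
with a unit that does not depend on $\alpha$.

Take for $\RS$ the Riemann surface of the zeros of $\Phi$. The zero is a
meromorphic function on $\RS$. Write it as $\alpha_+/\alpha_-$, with
holomorphic $\alpha_\pm$ that have no common zero. The polynomial
$\prod_x(\alpha_+-\zeta\alpha_-)$ has the same zeros as $\Phi$, and its
coefficients never all vanish at one energy. So $\Phi$ equals this
polynomial times an analytic function $d(w)$. Choose one point over each
zero of $d$, and multiply both $\alpha_\pm$ by a function that vanishes
only at these points, to the same orders as $d$. By Eq.~(\ref{norm}),
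$B_\pm=[\alpha_\pm]$ then satisfy Eq.~(\ref{pencil}).

On the real axis $B_-^{-1}B_+$ has the distinct eigenvalues
$e^{2i\theta_j}$. Since $B_\pm$ are symmetric, its eigenvectors are
orthogonal for the bilinear form $B_-$. They can thus be normalized to
form a matrix $Z$ with
\begin{equation}
Z^TB_-Z=1,\qquad Z^TB_+Z=\mathrm{diag}(e^{2i\theta_j}).
\end{equation}
This fixes the columns up to order and signs. With $Y$ from
Eq.~(\ref{ZY}), the matrices $S_\pm=Y^TB_\pm Y$ are analytic, symmetric,
and unitary on the real axis. Put $r=r'=(S_++S_-)/2$ and
$t=t'=(S_+-S_-)/2$. The eigenvalues of $t^\dagger t$ are $\sin^2\theta_j$.
Moreover $\det S$ is $\bar D/D$ times a unit, and this unit is constant
because it has modulus one on the axis. This proves (e) and (f).

We turn to structures without spatial symmetry. Call $F$ {\em regular} if
the $T_j$ are distinct and smaller than one at every real energy,
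including $\infty$. We reduce the problem to regular $F$, taking care to
preserve the square in (c). The polynomial
\begin{equation}\label{p}
p(E,\tau)=|D|^2\prod_j(\tau-T_j)=\sum_k f_k\,\tau^{N-k}(\tau-1)^k
\end{equation}
carries the same information as $F$. First replace $T_j$ by
$\delta+(1-2\delta)T_j$ in cases (a) and (b), and by $(1-\delta)T_j$ in
case (c). Then apply $\exp(-s\tau\partial_\tau^2)$ to $p$, with $s>0$.
Both steps are constant linear maps on the coefficients of $p$ and leave
$D$ unchanged. The second also preserves $p(E,0)=(-1)^Nf_N$, so in case
(c) $f_N$ remains a square.

As long as the zeros are distinct and positive, the second step moves them
according to $dT_j/ds=2T_j\eta_j$, where
$\eta_j=\sum_{k\ne j}(T_j-T_k)^{-1}$. The discriminant
$\Delta=\prod_{j<k}(T_j-T_k)^2$ obeys
\begin{equation}
\frac{d\ln\Delta}{ds}=4\sum_jT_j\,\eta_j^2\ge0 .
\end{equation}
The zeros stay bounded at finite $s$ and their product is constant, so
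they remain distinct and positive. By continuity, arbitrary nonnegative
zeros remain nonnegative, with $\Delta$ nondecreasing. Now $\Delta$ is a
polynomial in $s$. It does not vanish identically, because for
$s\to\infty$ the numbers $T_j/s$ tend to the zeros of
$\exp(-\tau\partial_\tau^2)\,\tau^N\propto\tau L^{(1)}_{N-1}(\tau)$, and
the zeros of the Laguerre polynomial are positive and simple. Hence
$\Delta>0$ for all $s>0$. For small $s$ the zeros stay below one,
uniformly in $E$. By closedness we may therefore assume that $F$ is
regular, and in cases (a) and (b) that all $T_j$ are positive.

Multiplying $S_z$ by $S^\dagger$ shows that every S matrix obeys
$\det S_z=cF/D^2$. Accordingly we look for an analytic matrix $M$ with
\begin{equation}\label{M}
M=\begin{pmatrix}A&C'\\ C&B\end{pmatrix},\qquad
\det M_z=\text{unit}\times\frac{F}{D^2},
\end{equation}
where the unit does not depend on $z$.

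Such a matrix can be written down explicitly. Take a tridiagonal matrix on
sites $0,1,\dots,2N$, with all nearest-neighbor entries equal to one. Put
$\phi_k=f_k/D^2$ on the diagonal at site $2k$, and zero at the odd sites.
Assign the groups $\{0\},\{1,2\},\{3,4\},\dots$ alternately to the two
leads. One lead receives $N$ sites, and we call it the left lead. The
other receives $N+1$. In the expansion of $\det M_z$ each odd site must be
paired with a neighbor, which leaves a single even site $2k$ unpaired.
The $k$ pairs before this site join different leads and contribute $-z$
each. The $N-k$ pairs after it contribute $-1$ each. Thus
\begin{equation}\label{chain}
\det M_z=(-1)^N\sum_k\phi_kz^k,
\end{equation}
and we have a symmetric solution of Eq.~(\ref{M}) with $N'=N+1$.

For $N'=N$, delete site $2N$ and put $-1$ on the diagonal at site $2N-1$.
Give the two entries that join sites $2N-2$ and $2N-1$ the product
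$\phi_N$. If the last site is unpaired, we recover the terms $k<N$ of
Eq.~(\ref{chain}). If it is paired, we obtain the term $k=N$. In case (a)
we choose the two entries to be $\phi_N$ and $1$. In case (c) we choose
both to be $P/D$, and $M$ is symmetric.

It remains to make $M$ unitary. The argument applies to any solution of
Eq.~(\ref{M}) with these sizes and symmetries. Setting $z=0$ shows that
$A$ and $B$ are invertible on the real axis. Define
\begin{equation}\label{X}
X=-A^{-1}C'B^{-1}C,\qquad X'=-B^{-1}CA^{-1}C'.
\end{equation}
Since $\det M_z=\det A\,\det B\,\det(1+zX)$, the eigenvalues of $X$ on the
real axis are the distinct numbers $\lambda_j=T_j/(1-T_j)\ge0$. Those of
$X'$ are the same, with an additional zero if $N'=N+1$. They too are
distinct, because in that case all $\lambda_j$ are positive.

Suppose $M$ is symmetric. Then $AX$ and $BX'$ are symmetric, so the
eigenvectors $u_j$ of $X$ and $v_j$ of $X'$ can be normalized by
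\begin{equation}
u_j^TAu_k=-v_j^TBv_k=\sqrt{1-T_j}\;\delta_{jk}.
\end{equation}
An additional vector $v_{N+1}$ is normalized as if $T_{N+1}=0$. The matrix
$B^{-1}C$ intertwines $X$ with $X'$, so it maps $u_j$ to a multiple of
$v_j$. Hence $v_k^TCu_j=0$ for $k\ne j$, and evaluating $X$ in this basis
gives $(v_j^TCu_j)^2=T_j$. Let $Z$ be the block-diagonal matrix with
columns $u_j$ and $v_j$, which are fixed up to order and signs. Then
$Z^TMZ=O$ is a direct sum of the real orthogonal blocks
\begin{equation}\label{O}
\begin{pmatrix}\sqrt{1-T_j}&\pm\sqrt{T_j}\\
\pm\sqrt{T_j}&-\sqrt{1-T_j}\end{pmatrix},
\end{equation}
with a further entry $-1$ if $N'=N+1$. By Eq.~(\ref{ZY}), the analytic
symmetric matrix $S=Y^TMY$ equals $U^TOU$ on the real axis and is unitary
there.

In case (a), take eigenvectors $u_j$ of unit length and put
$v_j=-B^{-1}Cu_j/\sqrt{\lambda_j}$. Form $Z$ from these vectors as before.
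Form $Z'$ in the same way from $Au_j/\sqrt{1-T_j}$ and
$-Bv_j/\sqrt{1-T_j}$. Direct substitution gives $MZ=Z'O$, with the upper
signs in Eq.~(\ref{O}). The columns of $Z$ and $Z'$ are fixed up to order
and phases. Applying Eq.~(\ref{ZY}) to both, we obtain the analytic matrix
$S=Y'^{-1}MY=U'^{-1}OU$, again unitary on the real axis.

In every case the change of basis is block diagonal, so $\det S_z$ is
still a unit times $F/D^2$. At $z=1$ this unit has modulus one on the
axis, and is therefore constant. Thus $S$ has pole polynomial $D$ and
lineshape $F$. Larger values of $N'$ are reached by adding totally
reflected subbands. This completes the proof of (a)--(f).

We next ask how far the lineshape determines the scatterer. Consider class
(c) with $K\ge1$. Regard $S$ and $U^TSU$ as equivalent if $U$ is a
constant block-diagonal unitary matrix, that is, a change of basis within
each lead. Call $F$ {\em generic} if it is regular and has three further
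properties: the curve $F=0$, of bidegree $(2K,N)$ in
$\mathbb P^1\times\mathbb P^1$, is smooth; the zeros of $f_0$ are simple;
and $P$ has degree $K$ and no zero in common with $f_0f_{N-1}$. The
regular $F$ are dense in class (c), and they form an open set in the
coefficients of $P,f_1,\dots,f_{N-1}$. The other requirements remove a
proper algebraic subset. (For $N>1$, smoothness follows from Bertini's
theorem away from $z=1,\infty$, and at the points of the curve on these
two lines the transverse derivative is generically nonzero. For $N=1$ it
follows from coprimality of $f_0$ and $P$.) We claim that {\em a generic
lineshape belongs to exactly}
\begin{equation}\label{count}
2^{\,K+(2K-1)(N-1)}
\end{equation}
{\em inequivalent S matrices with pole polynomial $D$.} The proof uses the
line bundle of eigenvectors, as in Vinnikov's classification of
determinantal representations \cite{vinnikov}.

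Call two symmetric solutions of Eq.~(\ref{M}) congruent if they are
related by $M\to Y^TMY$, with $Y^{\pm1}$ analytic and block diagonal. We
have shown that every congruence class contains an S matrix. That matrix
is unique up to equivalence. Indeed, the polar decomposition
\cite{beenakker} writes a symmetric unitary matrix as $U^TOU$ with $U$
block diagonal, so its matrix $Z$ is unitary. A congruence sends $Z$ to
$Y^{-1}Z$. If it relates two S matrices, $Y$ is therefore unitary on the
axis. Since $Y^{\pm1}$ are analytic, reflection and Liouville's theorem
make $Y$ constant. So we need only count congruence classes.

Let $\RS$ now be the part of the curve $F=0$ that lies over $\Omega$, and
let $M$ be any symmetric solution. Up to units, $\det A\det B$ equals
$f_0/D^2$ and $\det C$ equals $P/D$. Hence $X$ is analytic where
$f_0\ne0$, and $X^{-1}$ is analytic where $P\ne0$. These two regions cover
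$\Omega$. Because the curve is smooth, a holomorphic function on $\RS$ is
locally a polynomial in $1/z$ over the first region and in $z$ over the
second, with coefficients analytic in $E$. Substituting $z=-X^{-1}$ lets
such functions act on the amplitude vectors of the left lead. The action
is well defined by the Cayley--Hamilton theorem. It makes these vectors a
torsion-free sheaf of rank one on $\RS$, that is, a line bundle, which is
trivial because $\RS$ is noncompact. The same holds for the right lead
with $X'$.

After a congruence we may thus identify the amplitudes in both leads with
functions on $\RS$, expanded in the basis $e_m$. The matrices $AX$ and
$BX'$ are symmetric, and $CX=X'^TC$. In each of the bilinear forms $A$,
$B$ and $C$, a function on $\RS$ can therefore be moved from one argument
to the other. Since $[1]$ is invertible, such a form is $[1]$ times an
operator that commutes with all multiplications, and that operator is
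itself a multiplication. Consequently
\begin{equation}\label{triple}
M=\begin{pmatrix}[\alpha]&[\gamma]\\ {[\gamma]}&-[\beta]\end{pmatrix},
\qquad z=-\frac{\alpha\beta}{\gamma^2}\ \ \text{on }\RS,
\end{equation}
where $\gamma$ and $\alpha\beta$ have no common zero. Conversely, any such
triple solves Eq.~(\ref{M}). For a numerical value of $z$, the determinant
of $M_z$ is then a unit times $\prod_x(\alpha\beta+z\gamma^2)$. This
polynomial has the same zeros as $F/D^2$, and neither vanishes identically
at any energy. A congruence between two matrices (\ref{triple}) commutes
with $X$ and $X'$. It therefore acts as
\begin{equation}
(\alpha,\gamma,\beta)\to(\mu^2\alpha,\ \mu\nu\gamma,\ \nu^2\beta),
\end{equation}
with $\mu$ and $\nu$ holomorphic and nowhere zero on $\RS$.

The function $z$ has $K$ simple zeros on $\RS$, one over each zero of
$f_0$ in $\HH$. Its poles have even order, since $z\simeq-f_{N-1}/P^2$
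near them. The zeros of $\gamma$ are thus fixed, and the zeros of $z$ can
be shared between $\alpha$ and $\beta$ in $2^K$ ways. Each way occurs,
because zeros can be prescribed freely on $\RS$. For a given sharing we
use $\nu$ to fix $\gamma$. Then $\alpha$ determines $\beta$, and $\alpha$
is free up to a zero-free factor, which counts only modulo squares.

A zero-free function is a square exactly when all its winding numbers are
even. On a noncompact surface all winding numbers occur, by the
exponential sequence and $H^1(\RS,\mathcal O)=0$ \cite{forster}. Each
sharing therefore gives $2^{b_1}$ classes, where $b_1$ is the first Betti
number of $\RS$. The full curve is connected and has genus $(2K-1)(N-1)$.
All its points over the real axis are real and unbranched, so it is the
double of its part over $\HH$. That part is then connected, and its first
Betti number equals the genus. This proves Eq.~(\ref{count}). For $N=1$
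only the familiar choice of reflection zeros \cite{belevitch} remains.

The classification also fixes the number of levels needed to explain a
given lineshape. Let $|D_0|^2$, of degree $2K_0$, be the least common
denominator of the probabilities $f_k/|D|^2$. Any pole polynomial must be
a multiple of $D_0$. In cases (a) and (b), $K_0$ levels suffice. In case
(c) the additional factor must make $f_N$ a square. The minimum is then
$K_0+\kappa$, where $\kappa$ is the number of zeros of odd order of the
polynomial $|D_0|^2\prod_jT_j$ in the open upper half plane ($\kappa=0$ if
it vanishes identically). This is the counterpart, for prescribed
eigenvalues, of the degree found in Ref.~\cite{baratchart} for a
prescribed reflection matrix.

For the conductance $G=\sum_jT_j$, in units of $e^2/h$, we obtain a bound
that does not grow with the number of subbands. The $T_j$ can be labeled
so that they are analytic along the real line. Unless $\tau$ is the value
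of a constant eigenvalue, $p(E,\tau)$ is a nonzero polynomial in $E$ of
degree at most $2K$. The curves $T_j(E)$ together then cross the height
$\tau$ at most $2K$ times. Integration over $0<\tau<1$ gives
\begin{equation}\label{tv}
\int_{-\infty}^{\infty}\left|\frac{dG}{dE}\right|dE
\le\sum_j\int_{-\infty}^{\infty}\left|\frac{dT_j}{dE}\right|dE\le2K .
\end{equation}
Equality holds for $S_+=\mathrm{diag}(\bar D/D,1,\dots,1)$ and $S_-=1$.

For a single resonance, $G$ is a quadratic polynomial divided by
$\epsilon^2+1$, so that
\begin{equation}\label{G1}
G=G_-+(G_+-G_-)\,f_q(\epsilon),
\end{equation}
with $q$ real or infinite and $0\le G_-\le G_+\le N$. Equation (\ref{tv})
requires $\sigma\equiv G_+-G_-\le1$. In case (c) the polynomial $P$ is at
most linear, so one eigenvalue vanishes at a real or infinite energy, and
$G_-\le N-1$. Likewise $G_+\ge1$ in case (d). Both inequalities hold in
(e) and (f), where Eq.~(\ref{gg}) makes $f_0$ and $f_N$ squares.

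There are no other restrictions on $q$ and $G_\pm$. In cases (a)--(d) all
values are reached with one resonant eigenvalue and $N-1$ constant ones.
In case (e) with $N=1$ the inequalities leave only $G=f_q$. For $N\ge2$
take $S_-=1$ and
$S_+=V\,\mathrm{diag}(e^{i\chi}\bar D/D,e^{i\psi},\dots,e^{i\psi})$, where
$V$ rotates the first two subbands by the angle $\arccos\sigma$. Then
$G=(N-\mathrm{Re}\,\mathrm{Tr}\,S_+)/2$ swings by $\sigma$ about the value
$[N-(N-2+\sigma)\cos\psi]/2$. This value covers the allowed range as
$\psi$ varies, while $\chi$ sets $q$. Case (f) has the same lineshapes as
(e).

These conditions can be tested without measuring any phase. For two
subbands, the conductance and the dimensionless shot noise
$\mathcal N=\sum_jT_j(1-T_j)$ determine $F$, and
\begin{equation}
f_2=\tfrac12|D|^2\,(G^2-G+\mathcal N).
\end{equation}
In a cavity with two-subband leads at zero magnetic field, this
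combination must be the square of a polynomial, however strongly the
resonances overlap. By (c), no other relation between conductance and
noise follows from time reversal. By (a) and (b), the relation is lifted
by a magnetic field or by opening a third subband in one lead. Such a test
presupposes coherent, lossless and spin-independent scattering, in an
energy window far enough from subband thresholds for the background to be
constant. Our existence statements concern S matrices of this kind. They
do not specify a confining potential that produces a given one.

\end{document}
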